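\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\Ad}{A^{!}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\QGr}{\mathsf{QGr}}
\newcommand{\Stab}{\overline{\mathsf{Gr}}(A^{!})}
\newcommand{\DG}{\mathsf{D}(\mathsf{Gr}\,A)}
\newcommand{\DQ}{\mathsf{D}(\mathsf{QGr}\,A)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The non-commutative BGG correspondence]
{A short proof of the non-commutative BGG correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen's non-commutative Bernstein-Gel'fand-Gel'fand (BGG)
correspondence is proved directly, without a Koszul duality theorem.
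The proof covers all graded modules and unbounded complexes, and does
not need the algebra to be noetherian.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A graded module over the exterior algebra $E$ on $d$ generators is the
same thing as a linear complex of free modules over the polynomial
algebra in $d$ variables.  By \cite[thm.\ 2]{BGG}, sheafifying this
complex gives an equivalence
\[
  \overline{\mathsf{gr}}(E) \simeq
  \mathsf{D}^{\mathrm b}(\mathsf{coh}\,\mathbb{P}^{d-1})
\]
from the stable category of finitely generated graded modules to the
bounded derived category of coherent sheaves.  J\o rgensen
\cite[thm.\ 3.1]{J} extended this to an equivalence
\[
  \Stab \simeq \DQ,
\]
where $A$ is a noetherian Koszul AS regular algebra, $\Ad$ is its
Koszul dual, and $\QGr(A)$ is the category of graded modules modulo
torsion.  Here the modules are arbitrary and the complexes are
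unbounded.  This paper gives a short proof of his theorem.

The usual route is to establish a Koszul duality between categories of
complexes over $A$ and $\Ad$, and then pass to subcategories or
quotients.  J\o rgensen starts from Fl\o ystad's unbounded Koszul
duality \cite{F}, and uses complete resolutions and injective
resolutions to place the two sides inside it.  Krause's treatment
\cite[sec.\ 5]{Kr} also goes through Koszul duality, as do the bounded
versions in \cite{MS}, \cite{MU}, \cite{LPWZ}, and \cite{Bou}.  The
last of these needs no noetherian hypothesis.

Closest to the present paper is Coand\u{a}'s direct proof \cite{C} of
the classical bounded correspondence.  He uses Tate resolutions,
reduces both arguments of $\Hom$ to simple modules, and compares
$\Ext_E(k,k)$ with the cohomology of line bundles.

Here only the first argument is reduced to $k$.  Let $N$ be any graded
$\Ad$-module and $LN$ its linear complex.  Then
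\[
  \Hom(\cO,\pi LN) = \colim_n \Hom(A_{\geq n},LN),
\]
where $\pi$ is the projection to $\DQ$ and $\cO = \pi A$.  The point of
the proof is that, for degree reasons, \emph{this direct system is
constant from $n=1$ on}.  Its first step is a surjection from
$\Hom(A,LN) = \Hom(k,N)$, and it kills exactly the maps which factor
through an injective module.  The theorem follows formally.

Thus the proof needs no Koszul duality theorem, no functor in the
opposite direction, no double complexes or complete resolutions, and no
computation of $\Ext_{\Ad}(k,k)$ or of the cohomology of $\cO(i)$.
Apart from generalities on quotient, stable, and derived categories,
two facts are quoted.  One is the exactness of the Koszul complex.  The
other is that $\Ad$ is Frobenius, which is already needed to make
$\Stab$ triangulated.

Most of the ingredients are old.  The functor $L$ is from \cite{BGG},
and lemma \ref{lem:linear} is a case of the dictionary between modules
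and linear complexes in \cite[thm.\ 2.4]{MS}.  Proposition
\ref{prp:colim} is a derived form of the formula for $\Hom$ in
\cite{AZ}; see also \cite[sec.\ 4]{BV}.  The reduction to $k$ is in
\cite{C}, and testing an equivalence on generators goes back to
\cite{Be} and, with coproducts, to \cite[sec.\ 4.2]{Ke}.  Using a
vanishing condition to identify a stable category with a Verdier
quotient is in the spirit of \cite{R} and \cite{IY}.  The contribution
here is the computation in proposition \ref{prp:key}, which makes these
ingredients sufficient.

Section \ref{sec:sections} proves the colimit formula.  Section
\ref{sec:linear} gives two lemmas on linear complexes.  Section
\ref{sec:BGG} proves the theorem, and then checks that the equivalence
is the same as J\o rgensen's.  The following setup is in force
throughout.

\begin{Setup}
\label{set:blanket}
Let $k$ be a field, $V$ a finite dimensional vector space, and
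$A = \mathrm{T}(V)/(R)$, with $R \subseteq V \otimes V$, a Koszul
algebra of finite global dimension $d$.  Assume that $A$ is AS regular,
so that $\Ext_A^i(k,A)$ is zero for $i \neq d$ and one dimensional for
$i = d$, and likewise on the right.  These are the hypotheses of
\cite{J}, except that $A$ need not be noetherian and $d \geq 2$ is not
required.

Write $(-)' = \Hom_k(-,k)$.  The Koszul dual is
$\Ad = \mathrm{T}(V')/(R^{\perp})$, where $R^{\perp}$ is taken, as in
\cite{BGS}, for the pairing
$(\xi \otimes \eta)(v \otimes w) = \xi(w)\eta(v)$.

Modules are graded left modules, and $\Gr$ denotes the category of all
of them, with homomorphisms of degree zero.  Degree shift is
$M(i)_j = M_{i+j}$, and $\Sigma$ is suspension.  The stable category
$\Stab$ is $\Gr(\Ad)$ modulo the maps which factor through injectives.
For brevity,
\[
  [X,Y] = \Hom_{\DG}(X,Y).
\]
\end{Setup}

\begin{Remark}
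\label{rmk:blanket}
(i)  Let $I = (\Ad)'$, the injective envelope of $k$ in $\Gr(\Ad)$.
Then $I_{-i} = (\Ad_i)'$ is a subspace of $V^{\otimes i}$, on which
$V'$ acts by contracting the first factor.  The Koszul complex
\[
  \cdots \to A(-2) \otimes I_{-2} \to A(-1) \otimes I_{-1} \to A,
\]
whose differential multiplies that first factor into $A$, is the
minimal free resolution of $k$ by \cite[thm.\ 2.6.1]{BGS}.  It has
length $d$.  Hence $\Ad$ is finite dimensional, and $\Ext_A^d(k,A)$
lies in graded degree $-d$.

\smallskip\noindent
(ii)  Since $\Ad$ is finite dimensional, the injectives of $\Gr(\Ad)$
are the coproducts of modules $I(i)$.  Also, each $M$ in $\Gr(\Ad)$ has
a \emph{finite} filtration, by the submodules $\Ad_{\geq r}M$, whose
quotients are coproducts of modules $k(i)$.

\smallskip\noindent
(iii)  The algebra $\Ad$ is Frobenius by \cite[prop.\ 5.10]{S} or
\cite[cor.\ D]{LPWZ}.  So $\Stab$ is triangulated, see
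\cite[sec.\ I.2]{H}.  The suspension is given by exact sequences
$0 \to M \to J \to \Sigma M \to 0$ with $J$ injective, and the
distinguished triangles come from short exact sequences.  Coproducts of
modules remain coproducts in $\Stab$, because coproducts of injectives
are injective.
\end{Remark}

\section{Morphisms from the structure sheaf}
\label{sec:sections}

\begin{Remark}
\label{rmk:quotient}
An $A$-module is torsion if each of its elements is killed by some
$A_{\geq n}$.  Since $A$ is generated by the finite dimensional space
$A_1$, the torsion modules form a localizing subcategory of $\Gr(A)$.
By \cite[ch.\ III]{G}, the quotient $\QGr(A)$ is a Grothendieck
category, and the projection $\pi \colon \Gr(A) \to \QGr(A)$ is exact
and has a fully faithful right adjoint.

The same holds for $\pi$ acting on complexes.  So there too it is a
localization functor, by \cite[prop.\ I.1.3]{GZ}.  Inverting
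quasi-isomorphisms shows that
\[
  \pi \colon \DG \to \DQ
\]
is the Verdier quotient by the complexes with torsion cohomology.  It
preserves coproducts, which are computed termwise on both sides.
\end{Remark}

Put $\cO = \pi A$.  The inclusions $A_{\geq n} \subseteq A$ identify
each $\pi(A_{\geq n})$ with $\cO$.

\begin{Proposition}
\label{prp:colim}
For each $X$ in $\DG$, the functor $\pi$ induces a bijection
\[
  \colim_n\,[A_{\geq n},X] \longrightarrow \Hom_{\DQ}(\cO,\pi X).
\]
\end{Proposition}

\begin{proof}
Call the left hand side $\Gamma(X)$.  This is a homological functor of
$X$.  We first show that $\Gamma(T) = 0$ if $T$ has torsion cohomology.

The minimal free resolution $P_n$ of $A_{\geq n}$ lies in cohomological
degrees $-d,\ldots,0$ and in graded degrees $\geq n$.  Its terms are
finitely generated, because this holds for the resolution of $k$ and
$A/A_{\geq n}$ has finite length.  In particular, $\Gamma$ kills
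complexes without cohomology in degrees $-d,\ldots,0$.  So by
truncation we may assume $T = \Sigma^p H$ for a torsion module $H$.  A
chain map $P_n \to \Sigma^p H$ lands in $\Sigma^p U$ for a finite
dimensional submodule $U$ of $H$.  And $\Gamma(\Sigma^p U) = 0$, since
for degree reasons there are no non-zero maps $P_m \to \Sigma^p U$ when
$m \gg 0$.  Hence $\Gamma(T) = 0$.

It follows that $\Gamma(s)$ is bijective whenever $\pi(s)$ is
invertible.  Each morphism $\cO \to \pi X$ is a fraction
$\pi(s)^{-1}\pi(f)$ with $A \xrightarrow{f} Y \xleftarrow{s} X$, and so
is the image of $\Gamma(s)^{-1}(f)$.  If $g \colon A_{\geq n} \to X$
has $\pi(g) = 0$, then $sg = 0$ for some such $s$, and so $g$ is zero
in $\Gamma(X)$.
\end{proof}

\section{Linear complexes}
\label{sec:linear}

\begin{Remark}
\label{rmk:L}
Let $(x_s)$ and $(\xi_s)$ be dual bases of $V$ and $V'$.  The linear
complex $LM$ of a module $M$ in $\Gr(\Ad)$ is given by
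\[
  (LM)^i = A(i) \otimes_k M_i, \qquad
  \partial(a \otimes m) = \sum_s a x_s \otimes \xi_s m,
\]
where $M_i$ is regarded as a vector space in graded degree zero.  We
have $\partial^2 = 0$ because $\sum_{s,t} x_s x_t \otimes \xi_t \xi_s$,
as an element of $A_2 \otimes \Ad_2 = \Hom_k(R,A_2)$, is the zero map
$R \to V \otimes V \to A_2$.

The functor $L$ from modules to complexes is exact and preserves
coproducts.  Multiplication by $(-1)^{ij}$ in cohomological degree $j$
gives a natural isomorphism
\begin{equation}
\label{equ:shift}
  L(M(i)) \cong \Sigma^i(LM)(-i).
\end{equation}

Clearly $Lk = A$, and $LI$ is the Koszul complex.  So $LI \cong k$ in
$\DG$, and \emph{$L$ turns the injective envelope $k \to I$ into the
augmentation $A \to k$.}
\end{Remark}

\begin{Lemma}
\label{lem:linear}
Let $M$ and $N$ be in $\Gr(\Ad)$, with $M$ finite dimensional.  Then
$L \colon \Hom_{\Gr(\Ad)}(M,N) \to [LM,LN]$ is bijective.
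\end{Lemma}

\begin{proof}
Since $LM$ is a bounded complex of free modules, $[LM,LN]$ consists of
chain maps modulo homotopy.  The module $(LM)^i$ is freely generated by
$M_i$ in graded degree $-i$.  In that degree, $(LN)^{i-1}$ is zero and
$(LN)^i$ is $N_i$.  So all homotopies vanish, and a family of maps
$(LM)^i \to (LN)^i$ is $1 \otimes f$ for a unique graded linear map
$f \colon M \to N$.  It commutes with $\partial$ if and only if $f$
commutes with each $\xi_s$.
\end{proof}

\begin{Lemma}
\label{lem:vanishing}
Let $N$ be in $\Gr(\Ad)$.  Then $[k(-n),\Sigma^p LN] = 0$ unless
$n + p = 0$.
\end{Lemma}

\begin{proof}
The functor $[k(-n),-]$ preserves coproducts, because $k$ has a finite
resolution by finitely generated free modules.  So by the filtration in
remark \ref{rmk:blanket}(ii), we may assume $N = k(i)$.  Then
$LN = \Sigma^i A(-i)$, and the group in question is
$\Ext_A^{p+i}(k,A)_{n-i}$.  This is zero unless $p + i = d$ and
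$n - i = -d$.
\end{proof}

\section{The correspondence}
\label{sec:BGG}

\begin{Remark}
Put $\Phi = \pi L \colon \Gr(\Ad) \to \DQ$.  This functor preserves
coproducts, and $\Phi I \cong \pi k = 0$.  By equation
\eqref{equ:shift} and remark \ref{rmk:blanket}(ii) it kills all
injectives.  So it induces a coproduct preserving functor
\[
  \Phi \colon \Stab \to \DQ.
\]
This functor is triangulated.  Indeed, $\pi L$ sends short exact
sequences of modules to short exact sequences of complexes, and hence,
naturally, to distinguished triangles.  For
$0 \to M \to J \to \Sigma M \to 0$ with $J$ injective, the connecting
morphism is the required isomorphism
$\Phi \Sigma M \cong \Sigma \Phi M$.
\end{Remark}

\begin{Proposition}
\label{prp:key}
For each $N$ in $\Gr(\Ad)$, the map
\[
  \Phi \colon \Hom_{\Stab}(k,N) \longrightarrow \Hom_{\DQ}(\cO,\Phi N)
\]
is bijective.
\end{Proposition}

\begin{proof}
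For $n \geq 0$, the module $Q_n = A_{\geq n}/A_{\geq n+1}$ is a finite
sum of copies of $k(-n)$, and there is an exact sequence
\[
  [Q_n,LN] \to [A_{\geq n},LN] \to [A_{\geq n+1},LN]
  \to [Q_n,\Sigma LN].
\]
By lemma \ref{lem:vanishing}, the last term is zero for $n \geq 0$, and
the first is zero for $n \geq 1$.  So the middle map is bijective for
$n \geq 1$, and proposition \ref{prp:colim} identifies
$[A_{\geq 1},LN]$ with $\Hom_{\DQ}(\cO,\Phi N)$.  The sequence for
$n = 0$ now reads
\[
  [k,LN] \to [A,LN] \xrightarrow{\pi} \Hom_{\DQ}(\cO,\Phi N) \to 0.
\]
Since $L$ turns $k \to I$ into $A \to k$, lemma \ref{lem:linear}
rewrites this as
\[
  \Hom_{\Gr(\Ad)}(I,N) \to \Hom_{\Gr(\Ad)}(k,N)
  \xrightarrow{\Phi} \Hom_{\DQ}(\cO,\Phi N) \to 0.
\]
Finally, a map $k \to N$ factors through an injective if and only if it
extends to $I$.
\end{proof}

\begin{Theorem}[The BGG correspondence]
\label{thm:BGG}
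The functor
\[
  \Phi \colon \Stab \longrightarrow \DQ
\]
is an equivalence of triangulated categories.
\end{Theorem}

\begin{proof}
Consider the modules $M$ for which
\[
  \Phi \colon \Hom_{\Stab}(M,N) \to \Hom_{\DQ}(\Phi M,\Phi N)
\]
is bijective for every $N$.  They form a triangulated subcategory by
the five lemma.  It is closed under coproducts because $\Phi$ preserves
them, and under degree shifts by equation \eqref{equ:shift}.  It
contains $k$ by proposition \ref{prp:key}.  By the filtration in remark
\ref{rmk:blanket}(ii) it contains every module, so $\Phi$ is fully
faithful.

The essential image of $\Phi$ is therefore a triangulated subcategory
closed under coproducts.  It contains
$\Phi(k(-i)) = \Sigma^{-i}\pi(A(i))$ for each $i$.  Hence it contains
$\pi H$ for each $A$-module $H$ in graded degrees $\geq 0$, since the
minimal free resolution of $H$ has length at most $d$.

Any object of $\DQ$ is isomorphic to $\pi X$ for a complex $X$.  We may
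take $X$ in graded degrees $\geq 0$, because $X/X_{\geq 0}$ is torsion.
Let $Z \subseteq X$ be the subcomplex of cycles.  Both $Z$ and $X/Z$
have zero differential, so they are coproducts of suspensions of
modules $H$ as above.  Thus $\pi Z$ and $\pi(X/Z)$ are in the essential
image, and so is $\pi X$.
\end{proof}

A quasi-inverse of a triangulated equivalence is triangulated, so this
proves \cite[thm.\ 3.1]{J}.  The formulae
\[
  \Phi(k) = \cO, \qquad \Phi(M(i)) \cong \Sigma^i(\Phi M)(-i),
\]
which correspond to \cite[thm.\ 3.6 and lem.\ 3.4]{J}, hold by
construction.  The following remark is not needed for any of this.

\begin{Remark}
The functor $\Phi$ is isomorphic to J\o rgensen's functor $\varphi$, by
the argument of \cite[lems.\ 5 and 6(a)]{C}.  For a complex $C$ over
$\Ad$, let $F(C)$ be the total complex, formed with coproducts, of the
double complex with columns $L(C^p)$.  By definition
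$\varphi(M) = \pi F(C)$, where $C$ is an exact complex of injectives
whose zeroth cycle module is $M$.  The inclusion of complexes
$M \subseteq C$ gives a natural morphism $\Phi(M) \to \varphi(M)$ with
cone $\pi F(C/M)$.

Now $C/M$ is the direct sum of $(\cdots \to C^{-2} \to C^{-1})$ and
$(C^0/M \to C^1 \to \cdots)$.  The first summand is an increasing union
of bounded complexes of injectives, and the second is an increasing
union of bounded exact complexes.  By induction on length, the exact
functor $\pi F$ sends bounded complexes of either kind to exact
complexes.  It also preserves increasing unions.  So $\pi F(C/M)$ is
exact, and $\Phi(M) \cong \varphi(M)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AZ}
M.~Artin and J.~J.~Zhang, \emph{Noncommutative projective schemes},
Adv.\ Math.\ \textbf{109} (1994), 228--287.

\bibitem{Be}
A.~A.~Beilinson, \emph{Coherent sheaves on $\mathbb{P}^n$ and problems
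of linear algebra}, Funct.\ Anal.\ Appl.\ \textbf{12} (1978), 214--216.

\bibitem{BGS}
A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality
patterns in representation theory}, J.\ Amer.\ Math.\ Soc.\ \textbf{9}
(1996), 473--527.

\bibitem{BGG}
I.~N.~Bernstein, I.~M.~Gel'fand, and S.~I.~Gel'fand, \emph{Algebraic
bundles over $\mathbb{P}^n$ and problems of linear algebra}, Funct.\
Anal.\ Appl.\ \textbf{12} (1978), 212--214.

\bibitem{BV}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability
of functors in commutative and noncommutative geometry}, Mosc.\ Math.\
J.\ \textbf{3} (2003), 1--36.

\bibitem{Bou}
A.~M.~Bouhada, \emph{A non-graded Koszul duality and its applications},
preprint (2026), arXiv:2604.16805.

\bibitem{C}
I.~Coand\u{a}, \emph{On the Bernstein-Gel'fand-Gel'fand correspondence
and a result of Eisenbud, Fl\o ystad, and Schreyer}, J.\ Math.\ Kyoto
Univ.\ \textbf{43} (2003), 429--439; arXiv:math/0206264.

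\bibitem{F}
G.~Fl\o ystad, \emph{Koszul duality and equivalences of categories},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{358} (2006), 2373--2398.

\bibitem{G}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull.\ Soc.\ Math.\
France \textbf{90} (1962), 323--448.

\bibitem{GZ}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy
theory}, Springer, 1967.

\bibitem{H}
D.~Happel, \emph{Triangulated categories in the representation theory
of finite dimensional algebras}, London Math.\ Soc.\ Lecture Note Ser.\
119, Cambridge Univ.\ Press, 1988.

\bibitem{IY}
O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi-Yau reduction
of triangulated categories}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{370}
(2018), 7861--7898.

\bibitem{J}
P.~J\o rgensen, \emph{A non-commutative BGG correspondence},
arXiv:math/0303209 (2003).

\bibitem{Ke}
B.~Keller, \emph{Deriving DG categories}, Ann.\ Sci.\ \'Ecole Norm.\
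Sup.\ (4) \textbf{27} (1994), 63--102.

\bibitem{Kr}
H.~Krause, \emph{The stable derived category of a noetherian scheme},
Compos.\ Math.\ \textbf{141} (2005), 1128--1162.

\bibitem{LPWZ}
D.-M.~Lu, J.~H.~Palmieri, Q.-S.~Wu, and J.~J.~Zhang, \emph{Koszul
equivalences in $A_\infty$-algebras}, New York J.\ Math.\ \textbf{14}
(2008), 325--378.

\bibitem{MS}
R.~Mart\'{\i}nez Villa and M.~Saor\'{\i}n, \emph{Koszul equivalences
and dualities}, Pacific J.\ Math.\ \textbf{214} (2004), 359--378.

\bibitem{MU}
I.~Mori and K.~Ueyama, \emph{Stable categories of graded maximal
Cohen-Macaulay modules over noncommutative quotient singularities},
arXiv:1507.06377 (2015).

\bibitem{R}
J.~Rickard, \emph{Derived categories and stable equivalence}, J.\ Pure
Appl.\ Algebra \textbf{61} (1989), 303--317.

\bibitem{S}
S.~P.~Smith, \emph{Some finite dimensional algebras related to elliptic
curves}, CMS Conf.\ Proc.\ \textbf{19} (1996), 315--348.

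\end{thebibliography}

\end{document}
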